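\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\ee}{\mathsf{ue}}
\newcommand{\hoe}{\mathsf{hoe}}
\newcommand{\Pois}{\mathsf{Pois}}
\newcommand{\Der}{\mathsf{Der}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Conv}{Conv}

\begin{document}
\title{A short proof of the higher Formality Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D. Calaque and T. Willwacher showed that for $n\geq2$ the higher Hochschild-Kostant-Rosenberg map is a strict quasi-isomorphism of $\hoe_{n+1}$ algebras. We give a short proof, which includes the construction of D. Tamarkin's $\hoe_{n+1}$ structure on the target. That structure is given by a single formula. Both its relations and the strictness of the map follow from one modified Leibniz rule.
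\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\K$ of characteristic zero and a commutative $\K$-algebra $A$ that is smooth and essentially of finite type. The Hochschild-Kostant-Rosenberg (HKR) map \cite{HKR} identifies the polyvector fields of $A$ with its Hochschild cohomology. On cochains it respects neither the bracket nor the product. The formality theorems of M. Kontsevich \cite{K} and D. Tamarkin \cite{T1} supply the higher homotopies that repair this.

For $n\geq 2$, write $A_n$ for $A$ regarded as an $\e_n$ algebra with zero bracket, and $C(A_n)$ for its Hochschild complex as such. Tamarkin \cite{T2} constructed a $\hoe_{n+1}$ structure on this complex, which Calaque and Willwacher \cite{CW} made explicit. The shifted polyvector fields form an $\e_{n+1}$ algebra under the symmetric product and the Schouten bracket. In this setting no higher homotopies are needed.

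\begin{thm}[Calaque--Willwacher \cite{CW}]\label{thm:main}
Let $n\geq2$. The higher HKR map
\[
\Phi\colon S_A\big(\Der(A)[-n]\big)\longrightarrow C(A_n)
\]
is a strict morphism of $\hoe_{n+1}$ algebras and a quasi-isomorphism.
\end{thm}

The last step of the proof in \cite{CW} is short. Most of the work lies in producing the $\hoe_{n+1}$ structure in a usable form, and two ways of doing so are in the literature. Tamarkin \cite{T2}, followed by B. Shoikhet \cite{Sh}, represents a functor of automorphisms by a bialgebra, passes to its Lie bialgebra of primitive elements, and takes the Chevalley-Eilenberg complex. Calaque and Willwacher build an operad of trees decorated by a Hopf cooperad, twist it, and map $\hoe_{n+1}$ to the result. Compatibility with the differentials is then a long calculation by cases, part of which is given in \cite[Appendix A]{CW}. Later work on Poisson centers \cite{MS,Sa,F} builds on these constructions.

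The present note replaces them by the formula
\[
Q\alpha=D^2X .
\]
Here $X$ and $\alpha$ are the generic elements of $A$ and of $C(A_n)$, the derivation $Q$ encodes all the $\hoe_{n+1}$ operations, and $D$ is a derivation whose Leibniz rule for the bracket has one extra term. Three lines of calculation give $Q^2=0$, which is all the $\hoe_{n+1}$ relations at once. On polyvector fields the extra term is used exactly once, and it yields their product. Apart from the definitions, we use only the classical HKR Theorem and M. Barr's splitting of the Hochschild complex.

\begin{rem}
Several ideas are borrowed. Substitutions with coefficients in an auxiliary $\e_n$ algebra are the central idea of \cite{T2}. The rule \eqref{equ:leibniz} is a shifted form of the infinitesimal criterion for a Poisson action \cite{LW}, and our passage from $\nabla^2$ to $Q^2$ is the usual Bianchi identity argument. That polyvector fields involve no brackets is the observation behind \cite[Section 5]{CW}. Our proof of Theorem \ref{thm:HKR} completes the sketch given in \cite{CW}.
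\end{rem}

\begin{rem}
Smoothness is used only for Theorem \ref{thm:HKR}. The construction of $Q$ and the strictness of $\Phi$ hold for every commutative algebra, and for every $n\in\mathbb Z$ if $\e_n$ is read as $\Pois_n$.
\end{rem}

\subsection*{Structure of the paper}
Section \ref{sec:notation} fixes the notation and shows that $\Phi$ is a quasi-isomorphism. Section \ref{sec:deligne} constructs $Q$, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. In Appendix \ref{app} we expand $Q$ and find the operations of \cite{CW}.

\section{Notation}\label{sec:notation}

Gradings are cohomological and the Koszul sign rule is in force. Our reference for operads is \cite{LV}.

\subsection{$\e_n$ algebras}
An $\e_n$ algebra is a graded commutative algebra $B$ with a graded Lie bracket on $B[n-1]$ such that each $\{u,-\}$ is a derivation of the product. The operad of unital $\e_n$ algebras is denoted by $\ee_n$. By a \emph{derivation} we mean a derivation of the product. An \emph{$\e_n$-derivation} $\theta$ satisfies in addition
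\[
\theta\{u,v\}=\{\theta u,v\}+(-1)^{|\theta|(|u|+n-1)}\{u,\theta v\}.
\]
The bracket extends to the tensor product of $B$ with any graded commutative algebra, by $\{cu,vc'\}=c\{u,v\}c'$. The tensor product of two $\e_n$ algebras is an $\e_n$ algebra for the sum of the two extended brackets.

\subsection{$\hoe_n$ algebras in coordinates}\label{ssec:coord}
Let $W$ be a graded vector space with a homogeneous basis $(w_a)$. Let $\cO_n(W)$ be the completed free unital $\e_n$ algebra on coordinates $x^a$ of degree $n-|w_a|$. Its homogeneous elements are arbitrary series of words in the $x^a$ of a given degree, formed with products and brackets. Intrinsically, it is the dual of the cofree conilpotent coalgebra
\[
\bigoplus_{N\geq0}\big(\ee_n^*(N)\otimes W[n]^{\otimes N}\big)_{S_N}.
\]
Maps between such duals are always continuous, that is, transposes. Tensor products are completed: $U^*\otimes U'^*$ means $(U\otimes U')^*$, and $U^*\otimes W$ means $\Hom(U,W)$. Thus no finiteness assumption is needed.

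The \emph{generic element} of $W$ is
\[
X=\sum_a x^aw_a\in\cO_n(W)\otimes W,\qquad |X|=n.
\]
By freeness, an $\e_n$-derivation $\theta$ of $\cO_n(W)$ is determined by $\theta X$, which may be prescribed arbitrarily. The same holds for morphisms to pronilpotent augmented $\e_n$ algebras, provided the coordinates are sent to the augmentation ideal.

The usual definitions \cite[Sections 10.1 and 10.2]{LV} now read as follows. A $\hoe_n$ structure on $W$ is an $\e_n$-derivation $\mu$ of $\cO_n(W)$ of degree $1$ such that $\mu^2=0$ and $\mu X$ has no constant term. The linear part of $-\mu X$ is the differential of $W$, and its other coefficients are the operations. An $\e_n$ algebra $W$ with zero differential corresponds to
\begin{equation}\label{equ:strict}
\mu X=-\tfrac12\{X,X\},
\end{equation}
with the bracket of the tensor product $\cO_n(W)\otimes W$. A linear map $\phi\colon W\to W'$ is a strict morphism if $\phi^*\colon\cO_n(W')\to\cO_n(W)$ intertwines the two derivations.

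\subsection{The Hochschild complex and the HKR map}
Let $(B,\mu)$ be a $\hoe_n$ algebra with generic element $X$, and put $R=\cO_n(B)$. The Hochschild complex of $B$ is
\[
C(B)=\Conv\big(\ee_n^*\{n\},\End_B\big)[-n]=R\otimes B .
\]
For $f\in C(B)$ let $\hat f$ be the $\e_n$-derivation of $R$ with $\hat fX=-f$. It has degree $|f|-n$. The differential and the convolution bracket are given by
\begin{equation}\label{equ:conv}
\widehat{df}=[\mu,\hat f],\qquad \widehat{[f,g]}=[\hat f,\hat g].
\end{equation}
Evaluating on $X$, we get
\begin{equation}\label{equ:conv2}
df=\mu f+(-1)^{|f|-n}\hat f\mu X,\qquad [f,g]=\hat fg-(-1)^{(|f|-n)(|g|-n)}\hat gf .
\end{equation}

Now take $B=A_n$. Then $C(A_n)=R\otimes A$ is a graded commutative $A$-algebra, and the bracket in \eqref{equ:strict} is that of $R$ alone. Since $\hat f\mu X=\{f,X\}$, we have $d=\mu+\{X,-\}$. We let $\xi\in\Der(A)$ act on $R\otimes A$ through the second factor. The HKR map is the morphism of $A$-algebras
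\[
\Phi\colon V:=S_A\big(\Der(A)[-n]\big)\longrightarrow C(A_n),\qquad \Phi(\xi)=\xi X .
\]
It sends a polyvector field to the corresponding multiderivation. Applying $\xi$ to \eqref{equ:strict} gives $d(\xi X)=0$, and $d$ is an $A$-linear derivation, so $d\Phi=0$.

\begin{thm}[Higher HKR Theorem]\label{thm:HKR}
The chain map $\Phi$ induces an isomorphism in cohomology.
\end{thm}
\begin{proof}
Let $L$ be the Harrison chain complex of $A$. Thus $L^{1-k}=A\otimes(A^{\otimes k}/\text{shuffles})$ for $k\geq1$, with the Hochschild boundary. It is a complex of free $A$-modules, and $H^0(L)$ is the module $\Omega$ of K\"ahler differentials. By smoothness $\Omega$ is finitely generated and projective. We use two classical results.
\begin{itemize}
\item The Hochschild homology of $A$, with the shuffle product, is the exterior algebra $\Lambda_A\Omega$ (\cite{HKR}, \cite[Theorem 9.4.7]{W}).
\item In characteristic zero the projection from Hochschild chains to Harrison chains splits as a map of complexes (\cite{B}, \cite[Section 4.5]{L}).
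\end{itemize}
By the second, the projection is onto in homology. By the first, it kills all classes with $k\geq2$. So $L$ is a free resolution of the projective module $\Omega$, and $L=\Omega\oplus L'$ with $L'$ contractible. For $p\geq1$ the complex $S^p_A(L'[n])$ is a summand of a tensor power of $L'[n]$, hence contractible. Therefore each
\begin{equation}\label{equ:heq}
S_A^p(L[n])\longrightarrow S_A^p(\Omega[n])
\end{equation}
is a homotopy equivalence of complexes of $A$-modules.

The algebra $R$ is the completed symmetric algebra on the space $\mathfrak l$ of Lie series in the coordinates. Lie series are the functionals that vanish on shuffles, so $\mathfrak l\otimes A=\Hom_A(L[n],A)$. On this subspace $d$ is the Harrison differential: $\mu$ gives the inner faces and $\{X,-\}$ the two outer ones. As $d$ is a continuous $A$-linear derivation, it follows that
\[
C(A_n)=\prod_{p\geq0}\Hom_A\big(S_A^p(L[n]),A\big)
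\]
as dg algebras. The $p$-th factor lies in degrees $\geq np$, so the product is a direct sum. Dualizing \eqref{equ:heq} therefore gives a quasi-isomorphism from $\bigoplus_p\Hom_A(S^p_A(\Omega[n]),A)=V$ to $C(A_n)$. It is a morphism of $A$-algebras sending $\xi$ to $\xi X$, so it is $\Phi$.
\end{proof}

\section{A direct proof of the higher Deligne conjecture}\label{sec:deligne}

Let $(B,\mu)$ be any $\hoe_n$ algebra, with $R$ and $X$ as above. Regard $C(B)$ as a plain graded vector space with a basis $(f_i)$. Put $P=\cO_{n+1}(C(B))$, with coordinates $t^i$ and generic element
\[
\alpha=\sum_it^if_i\in P\otimes C(B)=P\otimes R\otimes B,\qquad|\alpha|=n+1 .
\]
The commutative algebra $P\otimes R$ carries two brackets. The bracket $\{-,-\}$ comes from $R$, has degree $1-n$, and is $P$-bilinear. The bracket $\la-,-\ra$ comes from $P$, has degree $-n$, and is $R$-bilinear.

\subsection{The derivations $D$ and $Q$}\label{ssec:D}
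There is a $P$-linear derivation $D$ of $P\otimes R$, of degree $1$, such that
\begin{align}
DX&=\mu X-\alpha,\label{equ:DX}\\
D\{r,s\}&=\{Dr,s\}+(-1)^{|r|+n-1}\{r,Ds\}+\la Dr,Ds\ra\qquad\text{for }r,s\in R.\label{equ:leibniz}
\end{align}
To see this, let $\epsilon$ be a symbol of degree $-1$. Give $P^\epsilon=\K\oplus\epsilon P$ the product and the bracket
\[
\epsilon p\cdot\epsilon q=0,\qquad\{\epsilon p,\epsilon q\}=\epsilon\la p,q\ra .
\]
This is a pronilpotent augmented $\e_n$ algebra, because $(\epsilon P)[n-1]$ is the graded Lie algebra $P[n]$. By freeness there is a morphism of $\e_n$ algebras
\begin{equation}\label{equ:subst}
R\longrightarrow P^\epsilon\otimes R,\qquad X\longmapsto X+\epsilon(\mu X-\alpha).
\end{equation}
Write it as $r\mapsto r+\epsilon Dr$. Preservation of products says that $D\colon R\to P\otimes R$ is a derivation, and preservation of brackets is \eqref{equ:leibniz}. Now extend $D$ by $P$-linearity.

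The element $D^2X$ lies in $P\otimes C(B)$. So there is a unique $\e_{n+1}$-derivation $Q$ of $P$, of degree $1$, with
\begin{equation}\label{equ:Q}
Q\alpha=D^2X .
\end{equation}

\begin{thm}[Higher Deligne conjecture, cf.~\cite{T2}]\label{thm:deligne}
The derivation $Q$ is a $\hoe_{n+1}$ structure on the complex $(C(B),d)$.
\end{thm}

Appendix \ref{app} shows that it is the structure used in \cite{CW}.

\subsection{Proof of Theorem \ref{thm:deligne}}
Extend $Q$ to $P\otimes R$ by $R$-linearity and put $\nabla=Q+D$. Then $\nabla^2$ is a derivation, and
\[
\nabla^2X=D^2X-Q\alpha=0 .
\]
We claim that $\nabla^2$ vanishes on all of $R$. It suffices to show that its kernel in $R$ is closed under brackets.

Let $r,s\in R$ and $\sigma=(-1)^{|r|+n-1}$. Write $u=Dr=\sum pr'$ and $v=Ds=\sum s'q$, with $p,q\in P$ and $r',s'\in R$. Set
\[
E=\sum(-1)^{|p|}p\la Dr',v\ra,\qquad F=\sum\la u,Ds'\ra q .
\]
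By \eqref{equ:leibniz} we have $\nabla\{r,s\}=\{u,s\}+\sigma\{r,v\}+\la u,v\ra$. Applying $\nabla$ to the three terms gives
\begin{align*}
\nabla\{u,s\}&=\{\nabla u,s\}-\sigma\{u,v\}+E,\\
\sigma\nabla\{r,v\}&=\{r,\nabla v\}+\sigma\{u,v\}+\sigma F,\\
\nabla\la u,v\ra&=\la\nabla u,v\ra+\sigma\la u,\nabla v\ra-E-\sigma F .
\end{align*}
The first two lines are \eqref{equ:leibniz} applied to $\sum p\{r',s\}$ and to $\sum\{r,s'\}q$. For the third, $Q$ is a derivation of $\la-,-\ra$, while $D$ acts on $\la u,v\ra=\sum\pm r'\la p,q\ra s'$ through $r'$ and $s'$ only. Expanding $\la Du,v\ra+\sigma\la u,Dv\ra$ gives the same terms, together with those in which the bracket falls on $Dr'$ or on $Ds'$. The latter are $E+\sigma F$.

Adding the three lines, we find
\[
\nabla^2\{r,s\}=\{\nabla^2r,s\}+\{r,\nabla^2s\}+\la\nabla^2r,v\ra+\sigma\la u,\nabla^2s\ra,
\]
which proves the claim. The derivations $\nabla^2$ and $Q^2$ now agree on $R$ and on $P$, so they are equal. Hence
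\[
0=\nabla(\nabla^2X)=\nabla^2(\mu X-\alpha)=-Q^2\alpha .
\]
As $Q^2$ is an $\e_{n+1}$-derivation of $P$, this means that $Q^2=0$.

It remains to find the constant and linear terms of $Q$. Consider the $P$-linear derivation $D_0=\mu+\sum_it^i\hat f_i$. It satisfies \eqref{equ:DX}, and it satisfies \eqref{equ:leibniz} without the last term. From $\mu^2=0$ and \eqref{equ:conv} we get
\begin{equation}\label{equ:D0}
D_0^2X=-d\alpha-\tfrac12[\alpha,\alpha].
\end{equation}
The last term of \eqref{equ:leibniz} has order at least two in the $t^i$. Modulo such terms we therefore have $D\equiv D_0$ and $Q\alpha\equiv-d\alpha$, as required.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $B=A_n$. By Theorem \ref{thm:HKR} we only have to show that $\Phi$ is a strict morphism.

The map $\Phi$ preserves products by definition. For brackets, write \eqref{equ:conv2} as $[f,-]=\hat f-\lambda_f$, where $\lambda_f(g)=(-1)^{(|f|-n)(|g|-n)}\hat gf$. For $a\in A$ and $\xi\in\Der(A)$ we have
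\[
\lambda_a=0,\qquad\lambda_{\xi X}=-\xi,\qquad\lambda_{ff'}=f\lambda_{f'}+(-1)^{|f||f'|}f'\lambda_f .
\]
So $[f,-]$ is a derivation for every $f$ in the image of $\Phi$. On generators we find $[a,b]=0$, $[\xi X,a]=\xi(a)$ and $[\xi X,\eta X]=[\xi,\eta]X$. Thus $\Phi$ takes the Schouten bracket to $[-,-]$.

Now extend scalars along $\Phi^*\colon P\to\cO_{n+1}(V)$, keeping the names $D$ and $D_0$. The element $\alpha$ becomes the image $\beta$ under $\Phi$ of the generic element of $V$, and $d\beta=0$. Equation \eqref{equ:DX} becomes
\[
DX=D_0X=-\tfrac12\{X,X\}-\beta .
\]
The derivations $D$ and $D_0$ agree on the coordinates $x^a$, hence on their products. Only such products occur in the image of $\Phi$, so $D\beta=D_0\beta$. The other term contains one bracket, and \eqref{equ:leibniz} gives
\[
D\{X,X\}-D_0\{X,X\}=\la DX,DX\ra=\la\beta,\beta\ra .
\]
Combining this with \eqref{equ:Q} and \eqref{equ:D0}, we obtain
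\[
\Phi^*(Q\alpha)=D^2X=D_0^2X-\tfrac12\la\beta,\beta\ra=-\tfrac12\big([\beta,\beta]+\la\beta,\beta\ra\big).
\]
The sum $[-,-]+\la-,-\ra$ is the bracket of the $\e_{n+1}$ algebra $\cO_{n+1}(V)\otimes V$, and $\Phi$ preserves it. So by \eqref{equ:strict} the right hand side is $Q_V\beta=Q_V\Phi^*\alpha$, where $Q_V$ is the derivation encoding the $\e_{n+1}$ algebra $V$. Hence $\Phi^*Q$ and $Q_V\Phi^*$ agree on the coordinates $t^i$, and therefore on $P$.\qed

\appendix

\section{The operations encoded by $Q$}\label{app}

We recall the definition of the operations in \cite[Section 3]{CW}; no result of that paper is needed. Let $f,g_1,\dots,g_k\in C(B)$ and $c\in\ee_n^*(k)$. The corolla with root $f$, leaves $g_j$ and decoration $c$ is a sum over the ordered choices of $k$ distinct inputs of $f$. For each choice, one pulls $c$ back along the map forgetting the other inputs, precomposes $f$ with multiplication by the result, and inserts the $g_j$ at the chosen inputs. Denote this sum by $f\{g_1,\dots,g_k\}_c$.

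Let $\gamma=-\mu X$ be the Maurer-Cartan element of $B$, and let $c=\underline{Y_1\cdots Y_k}$ be a Lie coword. In \cite{CW} the generators of $\hoe_{n+1}$ act as follows.
\begin{itemize}
\item The generator $c$, for $k\geq2$, acts by $\gamma\{g_1,\dots,g_k\}_c$.
\item The generator $Y_0\wedge c$ acts by $g_0\{g_1,\dots,g_k\}_c$, (anti)symmetrized when $k=1$.
\item The remaining generators act by zero.
\end{itemize}

To compare, recall from \eqref{equ:subst} that $f+\epsilon Df$ is obtained by substituting $X-\epsilon\gamma-\sum_i\epsilon t^if_i$ for $X$ in the series $f$. A word $w\in\ee_n(N)$ acts on $P^\epsilon\otimes R$ through its coproduct $\sum w'\otimes w''$, and this coproduct is the transpose of the multiplication of $\ee_n^*(N)$. Expand multilinearly, and consider the terms in which $k\geq1$ inputs receive a summand containing $\epsilon$. The other inputs feed the unit of $P^\epsilon$ into $w'$, which is the transpose of the pull-back above. Of the resulting word of arity $k$ only the Lie part survives, since $\epsilon P$ has zero product. Since $\epsilon$ is central, $\gamma$ contributes only for $k=1$, where it gives $\mu f$. Therefore
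\[
Df=\mu f+\sum_{k\geq1}\frac1{k!}\sum_\ell\sum_{i_1,\dots,i_k}\pm\,\ell(t^{i_1},\dots,t^{i_k})\,f\{f_{i_1},\dots,f_{i_k}\}_{\ell^*},
\]
where $\ell$ runs over a basis of the Lie words of arity $k$ and $\ell^*$ over the dual basis of cowords. Insert this into
\[
-Q\alpha=D\gamma+\sum_i(-1)^{|t^i|}t^iDf_i .
\]
Beyond the linear part $d\alpha$, the first term contributes the Lie words in the $t^i$, with the corollas with root $\gamma$ as coefficients. The second contributes the products of one coordinate $t^i$ with a Lie word, with the corollas with root $f_i$ as coefficients. For $k=1$ these are (anti)symmetrized, because the $t^i$ graded commute. No other words occur. This is the list above, and \eqref{equ:Q} fixes the suspension signs that are left implicit in \cite{CW}.

\end{document}
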